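\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Zd}{{\mathbb Z}^d}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\bC}{{\bf C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\vep}{\varepsilon}
\newcommand{\lambc}{\lambda_{\rm c}}
\newcommand{\ind}{{\bf 1}}

\title{A short proof of Gaussian scaling\\
for the critical spread-out contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-point function $\tau_t(x)$ of the contact process on $\Zd$
with infection range $L$. Van der Hofstad and Sakai showed that the critical
two-point function is asymptotically Gaussian when $d>4$ and $L$ is large, and
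that a similar statement holds for $d\le4$ when $L$ grows as a suitable power of
time. We give a short, self-contained proof of both theorems, with the same
error terms.

The proof takes place in continuous time. It represents $\tau_t(x)$ by a random
walk that infects the sites it leaves and is killed by the infection. The lace
expansion then follows from the strong Markov property, and the resulting
equation is analysed by elementary estimates for Volterra equations. We need no
time discretization, continuum limit, induction in time or correlation
inequality.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}
The contact process describes an infection moving through $\Zd$. Infected sites
recover at rate $1$ and attempt to infect other sites at total rate $\lambda$.
In the spread-out model, these attempts reach a distance of order $L$. A
critical value $\lambc$ separates extinction from survival \cite{Lig}, and for
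$d>4$ the critical process should resemble critical branching random walk.

Sakai \cite{Sak} obtained mean-field critical exponents for $d>4$ and large $L$,
by applying the lace expansion to a time-discretized process. Van der Hofstad and
Slade \cite{HSl03} found the Gaussian asymptotics of the critical two-point
function of oriented percolation with their inductive method \cite{HSl02}.
Van der Hofstad and Sakai \cite{HS04} then proved the corresponding theorem for
the contact process, and built on it in their work on the higher-point functions
\cite{HS10}. Their proof, the only one we know, has five parts: a
discretization of time; lace expansions for the two-point function and for its
derivative in $\lambda$; diagrammatic bounds that are uniform in the mesh; an
induction in time with four hypotheses; and a continuum limit for the expansion
coefficients. In the limit they arrive at an integro-differential equation, and
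they ask whether it can be used directly \cite[Section~2.2]{HS04}.

In this paper we derive and analyse such an equation directly. There are two
ingredients. The first is that the probability that $x$ is infected from a site
$y$, but not from a set $B$, satisfies a closed linear equation. This is the
backward equation of a random walk that infects each site it leaves and is
killed when it meets the infection. Stopping the walk when it meets the
descendants of $B$ produces the lace expansion, and the coefficients can be
bounded using independence alone. The second is that the resulting equation, once
integrated in time, is a small perturbation of $f(t)+m\int_0^tf=1$ in both $L^1$
and $L^\infty$. This gives only time-averaged decay, but submultiplicativity
turns averaged decay into pointwise decay. A continuity argument in $\lambda$ can
then replace the induction.

Several of these ideas have precedents. The lace expansion is due to Brydges
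and Spencer \cite{BS}, and the continuity argument to Slade \cite{Sl87}. Brydges,
Helmuth and Holmes \cite{BHH} developed a continuous-time expansion for walks
that interact through their local times. Our walk is analogous to the spine of a
branching process \cite{LPP}, and is related to Swart's view of the contact
process from a typical infected site \cite{Sw}. The priority rule in
Section~\ref{ss:walk} is that of the hierarchical contact process of Durrett and
Swindle \cite{DS}. Convolution equations from the lace expansion have been treated
without induction by fixed point methods \cite{ABR,BR}, and, for Green functions,
by Banach algebra and Fourier methods \cite{BHK,Sl22}. Hutchcroft
\cite[Lemma~3.4]{Hut} used submultiplicativity to pass from a generating
function to its coefficients, and Section~\ref{ss:sup} is a variant of that idea.
From \cite{HS04} we take the form of the bounds on the expansion, the extraction
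of two steps of $D$ in the supremum bound, and the device of trading range for
decay when $d\le4$. Finally, the recent approach of Duminil-Copin, Markar, Panis
and Slade \cite{DMPS} avoids the lace expansion for many unoriented models, but
it gives bounds rather than asymptotics.

\subsection{The model and the main results}
Let $D$ be a probability distribution on $\Zd$ that is invariant under the
lattice symmetries and vanishes at the origin $o$. We write
$\hat f(k)=\sum_xf(x)e^{ik\cdot x}$, $\sigma^2=\sum_x|x|^2D(x)$ and
$a(k)=1-\hat D(k)$. We assume that, with constants $c,C,\Delta>0$ that do not
depend on the range $L\ge1$,
\begin{equation}\label{e:D}
\begin{gathered}
\|D\|_\infty\le CL^{-d},\qquad cL\le\sigma\le CL,\qquad
\sum_x|x|^{2+2\Delta}D(x)\le CL^{2+2\Delta},\\
a(k)\ge c\,(1\wedge L^2|k|^2)\qquad(k\in[-\pi,\pi]^d).
\end{gathered}
\end{equation}
These conditions follow from those in \cite[Sections~1.2 and 5.1.1]{HS04}. They
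hold, for example, for the uniform distribution on $\{0<\|x\|_\infty\le L\}$.

In the contact process, an infected site $y$ recovers at rate $1$ and infects $z$
at rate $\lambda D(z-y)$. Let $\bC_t^B$ be the infected set at time $t$ when the
process starts from the finite set $B$. The two-point function and its total mass
are
\[
\tau_t(x)=\tau^\lambda_t(x)=\mP^\lambda\big(x\in\bC_t^{\{o\}}\big),\qquad
n_t=n^\lambda_t=\hat\tau_t^\lambda(0),
\]
and the critical value is
$\lambc=\sup\{\lambda:\int_0^\infty n_t^\lambda\,dt<\infty\}$. This is also the
threshold for survival (see \cite{BG} and \cite[Section~1.2]{HS04}), a fact that
we do not use.

Constants, including those implied by $O(\cdot)$, may depend on $d$, on the
constants in \eqref{e:D} and on the exponents fixed in the statement at hand.
They never depend on $L$, on $k$ or on a time parameter.

\subsubsection{Results above four dimensions}
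The main result is \cite[Theorem~1.1]{HS04}.

\begin{thm}\label{t:high}
Let $d>4$. There are $L_0,C_1,C_2\in(0,\infty)$ such that, for $L\ge L_0$, the
following holds with some $A=A(d,L)>0$ and $v=v(d,L)>0$. For every
$\delta\in(0,1\wedge\Delta\wedge\frac{d-4}2)$ and $t>0$,
\begin{gather}
\hat\tau_t^{\lambc}\big(\tfrac k{\sqrt{v\sigma^2t}}\big)
=A\,e^{-\frac{|k|^2}{2d}}\big[1+O(|k|^2(1+t)^{-\delta})+O((1+t)^{-(d-4)/2})\big],
\label{e:clt}\\
\frac1{n_t^{\lambc}}\sum_x|x|^2\tau_t^{\lambc}(x)
=v\sigma^2t\,\big[1+O((1+t)^{-\delta})\big],\label{e:var}\\
C_1L^{-d}(1+t)^{-d/2}\le\|\tau_t^{\lambc}\|_\infty
\le e^{-t}+C_2L^{-d}(1+t)^{-d/2}.\label{e:sup}
\end{gather}
The estimate \eqref{e:clt} is uniform in $k\in\Rd$ with $|k|^2\le c\log(2+t)$,
for a small $c>0$. Each of $\lambc$, $A$ and $v$ equals $1+O(L^{-d})$.
\end{thm}

\subsubsection{Results in four and fewer dimensions}
For $d\le4$, the range is allowed to grow with a time scale $T\ge1$, as in the
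work of Durrett and Perkins \cite{DP}. Following \cite{HS04}, we take
\[
L=L_T=L_1T^b,\qquad\text{where}\quad\alpha=bd+\tfrac{d-4}2>0,
\]
and write $\sigma_T$ for the corresponding value of $\sigma$.

\begin{thm}\label{t:low}
Let $d\le4$, $\delta\in(0,1\wedge\Delta)$ and $\mu\in(0,\alpha)$, and let $L_1$ be
sufficiently large. There are $\lambda_T=1+O(T^{-\mu})$ and
$C_1,C_2\in(0,\infty)$ such that, for $0<t\le\log T$,
\begin{gather}
\hat\tau_{Tt}^{\lambda_T}\big(\tfrac k{\sqrt{\sigma_T^2Tt}}\big)
=e^{-\frac{|k|^2}{2d}}\big[1+O(T^{-\mu})+O(|k|^2(1+Tt)^{-\delta})\big],
\label{e:cltlow}\\
\frac1{n_{Tt}^{\lambda_T}}\sum_x|x|^2\tau_{Tt}^{\lambda_T}(x)
=\sigma_T^2Tt\,\big[1+O(T^{-\mu})\big],\label{e:varlow}\\
C_1L_T^{-d}(1+Tt)^{-d/2}\le\|\tau_{Tt}^{\lambda_T}\|_\infty
\le e^{-Tt}+C_2L_T^{-d}(1+Tt)^{-d/2}.\label{e:suplow}
\end{gather}
The estimate \eqref{e:cltlow} is uniform in $k\in\Rd$ with
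$|k|^2\le c\log(2+Tt)$, for a small $c>0$.
\end{thm}

This contains \cite[Theorem~1.2]{HS04}, where $\delta<\alpha$ and the conclusion
is stated for some $\mu<\alpha-\delta$. We do not treat the further results of
\cite{HS04} on oriented percolation and on the susceptibility.

\section{Outline of the proof}\label{s:outline}
In this section we state three propositions and deduce the two theorems from
them. The condition \eqref{e:D} remains true when $\Delta$ is decreased, and only
$1\wedge\Delta$ appears in the theorems. We therefore assume $\Delta\le1$, and set
\[
p=2+2\Delta\in(2,4],\qquad\beta=L^{-d},\qquad M_q(t)=\sum_x|x|^q\tau_t(x).
\]

\subsection{Preliminaries}\label{ss:prelim}
In the graphical representation \cite[Section~I.1]{Lig}, recovery marks appear at
each site at rate $1$, and arrows from $y$ to $z$ at rate $\lambda D(z-y)$. The set
$\bC_t^B$ consists of the sites reached at time $t$ by a path that starts in $B$,
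moves forward in time, may follow arrows, and avoids the marks. Write $*$ for
convolution on $\Zd$. Splitting a path at time $s$ gives
\begin{equation}\label{e:submult}
\tau_{s+t}\le\tau_s*\tau_t .
\end{equation}
The expected number of paths from $(o,0)$ to $(x,t)$ is
$q_t^\lambda(x)=e^{-t}\sum_{j\ge0}\frac{(\lambda t)^j}{j!}D^{*j}(x)$. Hence
$\tau_t^\lambda\le q_t^\lambda$. Adding arrows to raise $\lambda$ to $\lambda'$, and
counting the paths that use a new arrow, gives
$0\le\tau_t^{\lambda'}-\tau_t^\lambda\le q_t^{\lambda'}-q_t^\lambda$. Thus $M_p(t)$
is locally bounded, and $\tau^\lambda_t$ is increasing in $\lambda$. It is also
continuous in $\lambda$ for the norm $\sum_x(1+|x|)^p|f(x)|$, uniformly for $t$ in
a bounded interval.

\subsection{The expansion and its bounds}
To treat all dimensions together, we fix an exponent $\kappa>2$ and a time horizon
$H\in[1,\infty]$. Our small parameter is
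\[
\vep=\beta\sup_{0\le s\le H}(1+s)^{\kappa-d/2}.
\]
Thus $\beta\le\vep$, and $\beta(1+s)^{-d/2}\le\vep(1+s)^{-\kappa}$ for $s\le H$. For
$d>4$ we will take $\kappa=d/2$, so that $\vep=\beta$ for every $H$. Let
\[
w_s(x)=\Big(1+\frac{|x|}{\sigma\sqrt{1+s}}\Big)^p .
\]
The proof is organized around the following bounds, required for all
$x\in\Zd$ and $0\le s\le H$:
\begin{equation}\label{e:boot}
\sum_yw_s(y)\,\tau_s(y)\le K,\qquad
\tau_s(x)\le e^{-s}\delta_{o,x}+K\beta(1+s)^{-d/2}.
\end{equation}

\begin{prop}[Lace expansion]\label{p:lace}
Let $\lambda\le2$ and assume \eqref{e:boot}. If $\vep$ is sufficiently small,
depending on $K$ and $\kappa$, then there are functions $\pi_t$ on $\Zd$, invariant
under the lattice symmetries, such that for $t\le H$ and $0\le q\le p$,
\begin{gather}
\partial_t\tau_t=\lambda D*\tau_t-\tau_t+\int_0^t\pi_s*\tau_{t-s}\,ds,
\label{e:lace}\\
\sum_x|x|^q\,|\pi_t(x)|\le C_{K,\kappa}\,\vep\,\sigma^q(1+t)^{q/2-\kappa}.
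\label{e:pi}
\end{gather}
\end{prop}

\subsection{The bootstrap}
The next proposition verifies \eqref{e:boot} as long as the process has not grown
by time $H$.

\begin{prop}[Bootstrap]\label{p:boot}
There is a $K$, depending only on $d$ and the constants in \eqref{e:D}, with the
following property. Let $H<\infty$, let $\vep$ be sufficiently small depending on
$\kappa$, and let $\lambda\le2$ be such that $n_H^\lambda\le1$. Then \eqref{e:boot}
holds and $\lambda\le1+O(\vep)$. If $n_H^\lambda=1$, then $\lambda=1+O(\vep)$ and,
for $t\le H$ and $k\in\Rd$,
\begin{equation}\label{e:rw}
\hat\tau_t(k)=e^{-ta(k)}+O(\vep),\qquad M_2(t)=\sigma^2t\,[1+O(\vep)].
\end{equation}
\end{prop}

\subsection{Asymptotics}
Proposition~\ref{p:boot} suffices for $d\le4$. For $d>4$ we need errors that decay
in time.

\begin{prop}[Asymptotics]\label{p:asy}
Let $d>4$ and $\theta=\frac{d-4}2$. Suppose that $\lambda\le2$, that \eqref{e:boot}
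holds with $H=\infty$, and that $n_t\ge1$ for all $t$. If $\beta$ is sufficiently
small, depending on $K$, then there are $A=1+O(\beta)$ and $v=1+O(\beta)$ such
that, for $\delta'\in(0,\Delta\wedge\theta)$, $t\ge0$, $k\in\Rd$ and
$\nu=v\sigma^2|k|^2/(2d)$,
\begin{gather}
|\hat\tau_t(k)-Ae^{-\nu t}|\le C(1+t)^{-\theta}
+C\nu t\,\big[(1+t)^{-\delta'}+\nu^{\delta'}\big],\label{e:asy1}\\
M_2(t)=v\sigma^2t\,n_t\,\big[1+O((1+t)^{-\delta'})\big].\label{e:asy2}
\end{gather}
\end{prop}

\subsection{Proof of the main results}
We first note that \eqref{e:boot} and $n_t\ge\frac12$ imply the two-sided bound
\eqref{e:sup}. The upper bound is part of \eqref{e:boot}. By the first bound in
\eqref{e:boot}, the sites with $|x|>(4K)^{1/p}\sigma\sqrt{1+t}$ carry
$\tau_t$-mass at most $\frac14$. The other sites number at most
$CL^d(1+t)^{d/2}$ and carry mass at least $\frac14$, which gives the lower bound.

\begin{proof}[Proof of Theorem~\ref{t:high} assuming
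Propositions~\ref{p:boot}--\ref{p:asy}]
Take $\kappa=d/2$. Since $n_t\le e^{(\lambda-1)t}$, we have $\lambc\ge1$. If
$\lambda<\lambc\wedge2$, then $n_H^\lambda\le1$ for arbitrarily large $H$. By
Proposition~\ref{p:boot}, $\lambda\le1+O(\beta)$ and \eqref{e:boot} holds for all
$s$. Hence $\lambc=1+O(\beta)<2$, and by continuity \eqref{e:boot} holds at
$\lambc$ for all $s$. Moreover $n_t^{\lambc}\ge1$ for all $t$. Otherwise
$n_t^\lambda<1$ for some $t$ and some $\lambda>\lambc$, and \eqref{e:submult} would
make $n^\lambda$ integrable. This proves \eqref{e:sup}. It also shows that
Proposition~\ref{p:asy} applies, which gives \eqref{e:var}.

For $t\le1$, \eqref{e:clt} only asserts that the left-hand side is bounded. For
$t\ge1$, fix $\delta'\in(\delta,\Delta\wedge\theta)$. When $|k|^2\le c\log(2+t)$,
\eqref{e:asy1} gives
\[
\hat\tau_t\big(\tfrac k{\sqrt{v\sigma^2t}}\big)=Ae^{-\frac{|k|^2}{2d}}
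+O((1+t)^{-\theta})+O\big(|k|^2(1+t)^{-\delta'}\log(2+t)\big).
\]
To make the errors multiplicative, use
$e^{|k|^2/2d}\le1+|k|^2(2+t)^{c/2d}$ in the first and
$e^{|k|^2/2d}\le(2+t)^{c/2d}$ in the second. This gives \eqref{e:clt} if
$c/2d<\delta'-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:low} assuming Proposition~\ref{p:boot}]
Fix $\mu'\in(\mu,\alpha)$, and take $H=1+T\log T$ and
$\kappa=2+\frac12(\alpha-\mu')$. Then
\[
\vep=L_1^{-d}T^{-bd}(1+H)^{\kappa-d/2}\le CL_1^{-d}T^{-\mu'} .
\]
Let $\lambda_T$ be the largest $\lambda\in[0,2]$ with $n_H^\lambda\le1$. By
Proposition~\ref{p:boot}, $\lambda_T<2$, so that $n_H^{\lambda_T}=1$. Hence
$\lambda_T=1+O(\vep)$, and \eqref{e:boot} and \eqref{e:rw} hold. This gives
\eqref{e:varlow} and \eqref{e:suplow}.

Let $s=Tt\le H$, $k_s=k/\sqrt{\sigma_T^2s}$ and $\delta'\in(\delta,\Delta)$. By
Taylor's theorem and \eqref{e:D}, for $|k|^2\le c\log(2+s)$,
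\[
\Big|s\,a(k_s)-\frac{|k|^2}{2d}\Big|
\le C|k|^2\big(1\wedge(|k|^2/s)^\Delta\big)\le C|k|^2(1+s)^{-\delta'}.
\]
So \eqref{e:rw} gives
$\hat\tau_s(k_s)=e^{-|k|^2/2d}+O(T^{-\mu'})+O(|k|^2(1+s)^{-\delta'})$. Since
$e^{|k|^2/2d}\le(2+s)^{c/2d}$ and $s\le H$, this implies \eqref{e:cltlow} for
small $c$.
\end{proof}

Proposition~\ref{p:lace} is proved in Sections~\ref{s:lace}--\ref{s:bounds},
Proposition~\ref{p:boot} in Section~\ref{s:boot}, and Proposition~\ref{p:asy} in
Section~\ref{s:asy}.

\section{Lace expansion}\label{s:lace}
In this section and the next, the letters $a$ and $v$ denote sites.

\subsection{A random walk representation}\label{ss:walk}
For a site $y$ and a finite set $B$, let
\[
f_t(y,B;x)=\mP\big(x\in\bC_t^{B\cup\{y\}}\big)-\mP\big(x\in\bC_t^B\big)
\]
be the probability that $x$ is infected from $y$ but not from $B$. It vanishes if
$y\in B$, and
\begin{equation}\label{e:fle}
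0\le f_t(y,B;x)\le f_t(y,\varnothing;x)=\tau_t(x-y).
\end{equation}
The generator of the contact process is
\[
\cL g(B)=\sum_{a\in B}\Big\{g(B\setminus\{a\})-g(B)
+\lambda\sum_zD(z-a)\big[g(B\cup\{z\})-g(B)\big]\Big\}.
\]
For $y\notin B$, subtract the backward equations of the two probabilities that
define $f_t$. Suppressing $x$, we obtain
\begin{equation}\label{e:back}
\partial_tf_t(y,B)=\big[\cL f_t(y,\cdot)\big](B)-f_t(y,B)
+\lambda\sum_zD(z-y)\,f_t(z,B\cup\{y\}).
\end{equation}
The three terms come from the sites of $B$, from the recovery of $y$, and from the
infections sent by $y$.

We now construct the process associated with \eqref{e:back}. Let $X$ be a random
walk started at $y$ that takes a step $z$ at rate $\lambda D(z)$. The infected
sites are divided into disjoint \emph{families}. The initial family starts from
$B$ at time $0$. At each jump, the walk founds a new family, consisting of the site
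it has just left. Each family recovers and spreads according to its own graphical
representation, and these are independent of each other and of $X$. When two
families compete for a site, the younger one gets it: a family takes over sites
from older families, and its arrows into sites of younger families are ignored.

Let $\zeta_t$ be the initial family at time $t$, and $\eta_t$ the union of all the
other families. We write $P_{y,B}$ and $E_{y,B}$ for the law and the expectation,
and omit $B$ when it is empty. The construction has three properties.
\begin{itemize}
\item[(P1)] No family is affected by older families. In particular, $(X,\eta)$ is
independent of the graphical representation of the initial family, and its law
does not depend on $B$.
\item[(P2)] Each family is contained in its \emph{free version}, the contact
process with the same initial set and the same graphical representation.
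\item[(P3)] Both $(X,\eta\cup\zeta)$ and $(X,\eta)$ are versions of the Markov
chain on pairs $(y,B)$ in which $B$ evolves as a contact process and, in
addition, $(y,B)$ jumps to $(z,B\cup\{y\})$ at rate $\lambda D(z-y)$.
\end{itemize}
This chain does not explode, since the number of infected sites is dominated by a
branching process with immigration. Define the hitting times
\[
S=\inf\{t\ge0:X_t\in\zeta_t\},\qquad U=\inf\{t\ge0:X_t\in\eta_t\}.
\]

\begin{lem}\label{l:rep}
For all $y$, $B$, $x$ and $t$,
\begin{align}
f_t(y,B;x)&=e^{(\lambda-1)t}P_{y,B}(X_t=x,\ S\wedge U>t),\label{e:rep1}\\
\tau_t(x-y)&=e^{(\lambda-1)t}P_{y,B}(X_t=x,\ U>t).\label{e:rep2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{e:back}, $e^{(1-\lambda)t}f_t$ solves the backward equation of the chain
in (P3), killed on entering $\{(y,B):y\in B\}$, with initial value $\delta_{y,x}$.
Solutions that are bounded on bounded time intervals are unique, because the chain
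does not explode. This proves \eqref{e:rep1}. The case $B=\varnothing$ and (P1)
give \eqref{e:rep2}.
\end{proof}

\subsection{Expansion for the two-point function}
The walk can meet the initial family in two ways. Either a site $z\in\zeta_s$
infects $X_s$, or the walk jumps to such a site. Each happens at rate
$\lambda D(z-X_s)$. For a function $F\ge0$ of the pair $(y,B)$, we accordingly set
\begin{equation}\label{e:Q}
Q_sF(y,B)=\lambda e^{(\lambda-1)s}E_{y,B}\Big[\sum_{z\in\zeta_s}D(z-X_s)
\big\{F(X_s,\eta_s)+F(z,\eta_s\cup\{X_s\})\big\};\ S\wedge U>s\Big].
\end{equation}
For $y\notin B$, $Q_sF(y,B)\,ds$ is then equal to
$E_{y,B}[e^{(\lambda-1)S}F(X_S,\eta_S);\,S\in ds,\,S<U]$.

\begin{lem}\label{l:step}
For $y\notin B$,
\begin{equation}\label{e:step}
f_t(y,B;x)=\tau_t(x-y)-\int_0^t\big[Q_sf_{t-s}(\cdot,\cdot\,;x)\big](y,B)\,ds .
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{l:rep},
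$\tau_t(x-y)-f_t(y,B;x)=e^{(\lambda-1)t}P_{y,B}(X_t=x,\,S\le t<U)$. We apply the
strong Markov property of $(X,\eta)$ at time $S$, which is allowed by (P1). By (P3)
and \eqref{e:rep1}, the right-hand side equals
$E_{y,B}[e^{(\lambda-1)S}f_{t-S}(X_S,\eta_S;x);\,S\le t,\,S<U]$.
\end{proof}

The case $(y,B)=(o,\varnothing)$ of \eqref{e:back} reads
\begin{equation}\label{e:first}
\partial_t\tau_t(x)=-\tau_t(x)+\lambda\sum_zD(z)\,f_t(z,\{o\};x).
\end{equation}
The lace expansion is the result of iterating \eqref{e:step} in \eqref{e:first}.
Let $\ind_x(y,B)=\delta_{y,x}$ and, for $N\ge1$,
\begin{equation}\label{e:piN}
\pi_t^{(N)}(x)=\lambda\sum_zD(z)\int_{u_1+\dots+u_N=t}
\big[Q_{u_1}\cdots Q_{u_N}\ind_x\big](z,\{o\})\,du_1\cdots du_{N-1},
\end{equation}
where all $u_j\ge0$. These functions are nonnegative and invariant under the lattice
symmetries. After $N$ iterations,
\begin{equation}\label{e:finite}
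\partial_t\tau_t=\lambda D*\tau_t-\tau_t
+\sum_{j=1}^{N-1}(-1)^j\int_0^t\pi_s^{(j)}*\tau_{t-s}\,ds+(-1)^NR_t^{(N)},
\end{equation}
where $0\le R_t^{(N)}\le\int_0^t\pi_s^{(N)}*\tau_{t-s}\,ds$ by \eqref{e:fle}.

\section{Bounds on the lace expansion}\label{s:bounds}
In this section we prove Proposition~\ref{p:lace}. We assume $\lambda\le2$ and
\eqref{e:boot}, and we let $C$ depend on $K$ and $\kappa$. Fix $t\le H$, and write
$w=w_t$ and $\gamma(s)=(1+s)^{-\kappa}$. The times $r,s,u,u'$ below lie in $[0,t]$.
We have $w\ge1$ and
\begin{equation}\label{e:w}
w(x+y)\le w(x)w(y),\qquad\sum_xw(x)D(x)\le C,\qquad\sum_xw(x)\tau_s(x)\le K.
\end{equation}
The single weight $w$ will take care of all the moments in \eqref{e:pi}.

\subsection{Two elementary bounds}
The first bound is a tree-graph inequality in the sense of \cite{AN}. The second
says that it costs a factor $\vep\gamma(r+u)$ for a family of age $r+u$ to meet the
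walk.

\begin{lem}\label{l:elem}
For all sites $a,v,v',x,y$,
\begin{gather}
e^{(\lambda-1)u}P_y(X_u=x,\ a\in\eta_u,\ U>u)
\le\lambda\int_0^udr\sum_{z}\tau_{u-r}(z-y)\,(D*\tau_r)(x-z)\,\tau_r(a-z),
\label{e:tree}\\
\sum_z(\tau_r*\tau_u)(z-v)\,D(z-x)\,[w(v')+w(x)+w(z)]
\le C\vep\gamma(r+u)\,[w(v')+w(x)+w(v)].\label{e:loop}
\end{gather}
\end{lem}

\begin{proof}
On the event in \eqref{e:tree}, $a$ belongs to a family founded by a jump of the
walk, say from $z$ to $z'$ at time $u-r$. Three things then happen. The walk
reaches $z$ without being hit. After the jump, it goes from $z'$ to $x$ without
being hit by the families founded later. The free version of the family founded
at the jump contains $a$ at time $u$. Given the jump, these three events are
independent, by (P1). Jumps from $z$ to $z'$ occur at rate $\lambda D(z'-z)$, so
two applications of \eqref{e:rep2} give \eqref{e:tree}.

For \eqref{e:loop} we may assume $u\ge r$. By \eqref{e:boot},
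\[
(\tau_r*\tau_u)(z)\le e^{-u}\tau_r(z)+K^2\vep\gamma(u)
\le C\gamma(r+u)\,[\delta_{o,z}+\vep].
\]
In the term with $\delta_{o,z}$ use $\|D\|_\infty\le C\vep$, and in the other term
use $\sum_zD(z-x)w(z)\le Cw(x)$.
\end{proof}

\subsection{Estimate of the expansion coefficients}
We bound \eqref{e:piN} one operator at a time. Let $\cF(u,M)$ be the class of
functions $F\ge0$ for which there is a $\phi\ge0$ such that, for all $y,B,v$ and
$r$,
\begin{equation}\label{e:class}
F(y,B)\le\sum_{a\in B}\phi(y,a),\qquad
\sum_a\tau_r(a-v)\,\phi(y,a)\le M\gamma(r+u)\,[w(y)+w(v)].
\end{equation}
The second condition tests $F$ on a family founded at $v$ a time $r$ earlier. We
regard $w$ as the function $(y,B)\mapsto w(y)$.

\begin{lem}\label{l:class}
We have $Q_uw\in\cF(u,C\vep)$. If $F\in\cF(u',M)$, then
\[
Q_uF\in\cF\big(u,\ C\vep M\gamma(u')(1+u\wedge u')\big).
\]
\end{lem}

\begin{proof}
Let $F$ be either $w$ or a member of $\cF(u',M)$. In \eqref{e:Q}, we drop the
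condition $S>u$ and replace $\zeta_u$ by its free version. The latter is independent
of $(X,\eta)$, and contains $z$ with probability at most $\sum_{a\in B}\tau_u(z-a)$.
Hence $Q_uF(y,B)\le\sum_{a\in B}\phi'(y,a)$, where
\begin{align*}
\phi'(y,a)&=\lambda\sum_{x,z}\tau_u(z-a)\,D(z-x)\,G(y,x,z),\\
G(y,x,z)&=e^{(\lambda-1)u}E_y\big[F(x,\eta_u)+F(z,\eta_u\cup\{x\});\
X_u=x,\ U>u\big].
\end{align*}
We claim that, for some $\psi\ge0$,
\begin{equation}\label{e:G}
G(y,x,z)\le\sum_{v'}\psi(v'-y,x-y)\,[w(v')+w(x)+w(z)],\qquad
\sum_{v',x}\psi(v',x)\,[w(v')+w(x)]\le CM',
\end{equation}
with $M'=1$ if $F=w$, and $M'=M\gamma(u')(1+u\wedge u')$ otherwise. Given this,
\eqref{e:loop} and \eqref{e:w} yield
\begin{align*}
\sum_a\tau_r(a-v)\,\phi'(y,a)
&\le C\vep\gamma(r+u)\sum_{v',x}\psi(v'-y,x-y)\,[w(v')+w(x)+w(v)]\\
&\le C\vep M'\gamma(r+u)\,[w(y)+w(v)],
\end{align*}
which proves the lemma.

If $F=w$, then $G(y,x,z)=\tau_u(x-y)[w(x)+w(z)]$ by \eqref{e:rep2}, so
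\eqref{e:G} holds with $\psi(v',x)=\tau_u(x)\delta_{v',x}$. If $F\in\cF(u',M)$, then
\[
F(x,\eta_u)+F(z,\eta_u\cup\{x\})\le\phi(z,x)+\sum_{a\in\eta_u}[\phi(x,a)+\phi(z,a)].
\]
We bound the first term using \eqref{e:rep2} and the case $r=0$ of
\eqref{e:class}, and the sum using \eqref{e:tree} and \eqref{e:class}. This gives
the first inequality in \eqref{e:G} with
\[
\psi(v',x)=M\gamma(u')\,\tau_u(x)\,\delta_{v',x}
+2\lambda M\int_0^u\gamma(r+u')\,\tau_{u-r}(v')\,(D*\tau_r)(x-v')\,dr .
\]
The second inequality follows from \eqref{e:w} and
$\int_0^u\gamma(r+u')\,dr\le\gamma(u')\,[u\wedge(1+u')]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lace}]
Apply Lemma~\ref{l:class} $N$ times, and then \eqref{e:class} with $r=0$ and $v=o$.
Since $\sum_xw(x)\ind_x=w$, we obtain from \eqref{e:piN} that
\[
\sum_xw(x)\,\pi_t^{(N)}(x)\le(C\vep)^N\int_{u_1+\dots+u_N=t}\
\prod_{j=1}^N\gamma(u_j)\prod_{j=2}^N(1+u_{j-1}\wedge u_j)\,du_1\cdots du_{N-1}.
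\]
Let $u_l$ be the largest of the $u_j$, so that $\gamma(u_l)\le N^\kappa\gamma(t)$. We
bound $u_{j-1}\wedge u_j$ by $u_{j-1}$ when $j\le l$, and by $u_j$ when $j>l$. The
second product is then at most $\prod_{j\ne l}(1+u_j)$. Integrating over the $u_j$
with $j\ne l$, and using $\kappa>2$, we get
\[
\sum_xw_t(x)\,\pi_t^{(N)}(x)\le(C\vep)^NN^{1+\kappa}\gamma(t)
\Big(\int_0^\infty(1+u)\gamma(u)\,du\Big)^{N-1}\le(C'\vep)^N\gamma(t).
\]
This holds for every $t\le H$. For small $\vep$, the remainder in \eqref{e:finite}
therefore tends to zero, and \eqref{e:lace} holds with
$\pi_t=\sum_{N\ge1}(-1)^N\pi_t^{(N)}$. Finally, \eqref{e:pi} follows from
$|x|^q\le\sigma^q(1+t)^{q/2}w_t(x)$.
\end{proof}

\section{Bootstrap argument}\label{s:boot}
In this section we prove Proposition~\ref{p:boot}. We assume the hypotheses of
Proposition~\ref{p:lace}, with $\vep$ as small as needed in terms of $K$ and
$\kappa$. The constants in $O(\vep)$ may depend on $K$ and $\kappa$, but the
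constants $C$ do not. We write $(f\star g)(t)=\int_0^tf(s)g(t-s)\,ds$.

\subsection{Consequences of the expansion}\label{ss:cons}
We record three identities, which are valid also when $H=\infty$. First, let
\[
m(k)=1-\lambda\hat D(k)-\int_0^H\hat\pi_s(k)\,ds,\qquad
g_t(k)=\int_t^H\hat\pi_s(k)\,ds .
\]
Both are real, by symmetry, and $\int_0^H|g_t(k)|\,dt=O(\vep)$ by \eqref{e:pi}.
Taking the Fourier transform of \eqref{e:lace} and integrating in time gives
\begin{equation}\label{e:volt}
\hat\tau(k)+m(k)\,\big(1\star\hat\tau(k)\big)+g(k)\star\hat\tau(k)=1 .
\end{equation}

Second, for $m\ge0$ let $e_m(t)=e^{-mt}$. For locally bounded $f$ and $F$,
\begin{equation}\label{e:J}
f+m\,(1\star f)=F\quad\Longrightarrow\quad f=J_mF:=F-m\,e_m\star F .
\end{equation}
We have $J_m1=e_m$, and $J_m$ has norm at most $2$ on $L^1[0,t]$ and on
$L^\infty[0,t]$, for every $t$.

Third, let
\[
h_t(y)=\lambda D(y)\,n_t+\int_0^t\pi_s(y)\,n_{t-s}\,ds .
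\]
Then, for every function $\Psi$ with $|\Psi(x)|\le C(1+|x|)^p$,
\begin{equation}\label{e:duh}
\sum_x\Psi(x)\tau_t(x)=\Psi(o)\,n_t
+\int_0^tds\sum_{x,y}h_s(y)\,\tau_{t-s}(x)\,[\Psi(x+y)-\Psi(x)].
\end{equation}
To see this, call the left-hand side $Y(t)$. By \eqref{e:lace},
$Y'=(\lambda-1)Y+\hat\pi(0)\star Y+Z$, where
\[
Z(t)=\sum_{x,y}[\Psi(x+y)-\Psi(x)]
\Big[\lambda D(y)\tau_t(x)+\int_0^t\pi_s(y)\tau_{t-s}(x)\,ds\Big].
\]
The function $n$ solves the same equation with $Z=0$ and $n_0=1$. By uniqueness for
linear Volterra equations, $Y=Y(0)\,n+n\star Z$, which is \eqref{e:duh}. For
$\Psi(x)=|x|^2$, the cross term vanishes by symmetry, so that
\begin{equation}\label{e:M2}
M_2(t)=\int_0^t\Big[\sum_y|y|^2h_s(y)\Big]\,n_{t-s}\,ds .
\end{equation}

\subsection{Bounds on the Fourier transform}
For the rest of Section~\ref{s:boot}, we assume that $H<\infty$ and $n_H\le1$.

We first show that $m_-:=\max\{-m(0),0\}$ is $O(\vep)/H$. Suppose that $m(0)<0$.
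Since $n\le K$, \eqref{e:volt} at $k=0$ reads $n_t=1+m_-\int_0^tn_s\,ds+O(\vep)$.
Hence $n_t\ge\frac12$ on $[0,H]$, and then $1\ge n_H\ge1+\frac12m_-H+O(\vep)$, as
required.

Equation \eqref{e:volt} is unchanged if we replace $m(k)$ by
$m_*(k)=m(k)+m_-$ and $g(k)$ by $g_*(k)=g(k)-m_-$. The $L^1[0,H]$ norm of $g_*(k)$ is
still $O(\vep)$, and now $m_*(0)\ge0$. For $k\in[-\pi,\pi]^d$, \eqref{e:pi} and
\eqref{e:D} give
\[
\int_0^H|\hat\pi_s(0)-\hat\pi_s(k)|\,ds
\le\int_0^Hds\sum_x(2\wedge|k|^2|x|^2)\,|\pi_s(x)|
\le O(\vep)\,(1\wedge\sigma^2|k|^2)\le O(\vep)\,a(k).
\]
Therefore
\begin{equation}\label{e:m}
0\le m_*(0)=1-\lambda+O(\vep),\qquad m_*(k)=m_*(0)+[\lambda+O(\vep)]\,a(k).
\end{equation}
In particular, $\lambda\le1+O(\vep)$. Since $a(k)\le2$, we also get
\[
m_*(k)\ge\big[\tfrac12m_*(0)+\lambda+O(\vep)\big]a(k)
=\big[\tfrac12(1+\lambda)+O(\vep)\big]a(k)\ge\tfrac13a(k).
\]

By \eqref{e:J}, $\hat\tau(k)-e_{m_*(k)}=-J_{m_*(k)}(g_*(k)\star\hat\tau(k))$. In both
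$L^1[0,H]$ and $L^\infty[0,H]$, the norm of the right-hand side is at most $O(\vep)$
times that of $\hat\tau(k)$. In both spaces, the norm of $\hat\tau(k)$ is therefore
at most twice that of $e_{m_*(k)}$. We conclude that, for $t\le H$,
\begin{equation}\label{e:four}
|\hat\tau_t(k)|\le2,\qquad\int_0^H|\hat\tau_s(k)|\,ds\le\frac6{a(k)},\qquad
\hat\tau_t(k)=e^{-m_*(k)t}+O(\vep).
\end{equation}

\subsection{Bounds on the moments}\label{ss:mom}
By \eqref{e:pi}, $n\le2$ and $\kappa>2$,
\[
\sum_y|y|^q\,|h_s(y)|\le C\sigma^q(1+s)^{q/2-1}\qquad(q=2,p).
\]
So \eqref{e:M2} gives $M_2(t)\le C\sigma^2t$. Since $0<p-2\le2$, H\"older's
inequality gives $M_{p-2}(t)\le C(\sigma^2t)^{p/2-1}$. Now take $\Psi(x)=|x|^p$ in
\eqref{e:duh}. We use $h_s(y)=h_s(-y)$ and the Taylor bound
\[
\Big|\tfrac12\big(|x+y|^p+|x-y|^p\big)-|x|^p\Big|
\le C\big(|y|^2|x|^{p-2}+|y|^p\big)
\]
to obtain
\[
M_p(t)\le C\int_0^t\big[\sigma^2M_{p-2}(t-s)+\sigma^p(1+s)^{p/2-1}\big]\,ds
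\le C\sigma^p(1+t)^{p/2}.
\]
Hence $\sum_xw_t(x)\tau_t(x)\le C$ for $t\le H$.

\subsection{Bound on the supremum}\label{ss:sup}
Let $0<t\le H$ and $s_1,\dots,s_d\in[0,t/d]$. By \eqref{e:submult},
$\tau_t\le\tau_{s_1}*\dots*\tau_{s_d}*\tau_{t-s_1-\dots-s_d}$, and the last factor
has mass at most $2$. Therefore
\[
\|D*D*\tau_t\|_\infty\le2\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,
\hat D(k)^2\prod_{j=1}^d|\hat\tau_{s_j}(k)|.
\]
We average over $s_1,\dots,s_d$. By \eqref{e:four}, the average of
$|\hat\tau_s(k)|$ over $s\in[0,t/d]$ is at most $C/(1+ta(k))$, so
\begin{equation}\label{e:DD}
\|D*D*\tau_t\|_\infty\le C\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,
\frac{\hat D(k)^2}{(1+ta(k))^d}\le C\beta(1+t)^{-d/2}.
\end{equation}
For the last step, use $\hat D^2\le1$ and $a(k)\ge cL^2|k|^2$ when $|k|\le1/L$.
Elsewhere, use $a(k)\ge c$ and
$\int\frac{d^dk}{(2\pi)^d}\hat D(k)^2=\sum_xD(x)^2\le C\beta$.

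It remains to remove the two factors $D$. By \eqref{e:first} and \eqref{e:fle},
$\partial_t\tau_t\le-\tau_t+\lambda D*\tau_t$. We integrate this inequality and
substitute the result into itself. Together with \eqref{e:DD}, this gives
\begin{align*}
\tau_t(x)&\le e^{-t}\delta_{o,x}+\lambda te^{-t}D(x)
+\lambda^2\int_0^tse^{-s}(D*D*\tau_{t-s})(x)\,ds\\
&\le e^{-t}\delta_{o,x}+C\beta(1+t)^{-d/2}.
\end{align*}

\subsection{Proof of Proposition~\ref{p:boot}}
Let $\Phi(\lambda)$ be the least $K$ for which \eqref{e:boot} holds. Then
$\Phi(0)=1$, and $\Phi$ is continuous by Section~\ref{ss:prelim}, because
$H<\infty$. By monotonicity, $I=\{\lambda\in[0,2]:n_H^\lambda\le1\}$ is an interval
containing $0$. Sections~\ref{ss:mom}--\ref{ss:sup} provide a constant $C_0\ge1$,
independent of $K$ and $\kappa$, such that for $\lambda\in I$ and small $\vep$,
\[
\Phi(\lambda)\le K\quad\Longrightarrow\quad\Phi(\lambda)\le C_0 .
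\]
Take $K=2C_0$. Then $\Phi$ takes no value in $(C_0,K]$ on $I$, so $\Phi\le C_0$ on
$I$. Thus \eqref{e:boot} holds for all $\lambda\in I$, as do all the estimates of
this section. In particular, $\lambda\le1+O(\vep)$.

Suppose now that $n_H=1$. Then \eqref{e:four} at $k=0$ and $t=H$ shows that
$m_*(0)H=O(\vep)$. By \eqref{e:m}, $\lambda=1+O(\vep)$ and
$tm_*(k)=[1+O(\vep)]\,ta(k)+O(\vep)$ for $t\le H$. So \eqref{e:four} gives the first
estimate in \eqref{e:rw}, for all $k\in\Rd$ by periodicity. In particular
$n_t=1+O(\vep)$, whence $\sum_y|y|^2h_s(y)=\sigma^2[1+O(\vep)]$. The second estimate
now follows from \eqref{e:M2}.
\qed

\section{Asymptotics above four dimensions}\label{s:asy}
In this section we prove Proposition~\ref{p:asy}. We apply Proposition~\ref{p:lace}
and Section~\ref{ss:cons} with $H=\infty$, $\kappa=d/2=2+\theta$ and $\vep=\beta$.
Constants may depend on $K$. By \eqref{e:pi}, both $|g_t(0)|$ and
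$\sigma^{-2}\sum_y|y|^2|\pi_t(y)|$ are at most $C\beta(1+t)^{-1-\theta}$. We will use
\begin{equation}\label{e:conv}
\int_0^t\frac{ds}{(1+s)^{1+\theta}(1+t-s)^{\theta}}\le\frac C{(1+t)^{\theta}},\qquad
\int_0^t\frac{ds}{(1+s)^{\theta}}\le\frac{Ct}{(1+t)^{\delta'}}.
\end{equation}
The first bound follows by splitting the integral at $t/2$, and the second from
$\delta'<1\wedge\theta$.

\paragraph{The total mass.}
Since $1\le n_t\le K$, \eqref{e:volt} shows that $m(0)\int_0^tn_s\,ds$ is bounded in
$t$, and hence $m(0)=0$. Let $A=[1+\int_0^\infty g_s(0)\,ds]^{-1}=1+O(\beta)$. Then
\eqref{e:volt} becomes
\[
n_t-A=A\int_t^\infty g_s(0)\,ds-\int_0^tg_s(0)\,(n_{t-s}-A)\,ds .
\]
By \eqref{e:conv}, the finite quantity $W_t=\sup_{s\le t}(1+s)^\theta|n_s-A|$
satisfies $W_t\le C\beta+C\beta W_t$. Therefore
\begin{equation}\label{e:n}
|n_t-A|\le C\beta(1+t)^{-\theta}.
\end{equation}

\paragraph{The second moment.}
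Define
\[
h_\infty(y)=A\Big[\lambda D(y)+\int_0^\infty\pi_s(y)\,ds\Big],\qquad
v=\frac1{\sigma^2}\sum_y|y|^2h_\infty(y)=1+O(\beta).
\]
Here we used $\lambda=1+O(\beta)$, which follows from $m(0)=0$. We have
\[
h_t-h_\infty=\lambda D\,(n_t-A)+\int_0^t\pi_s\,(n_{t-s}-A)\,ds
-A\int_t^\infty\pi_s\,ds ,
\]
so \eqref{e:conv} and \eqref{e:n} give
\begin{equation}\label{e:h}
\sum_y|y|^2\,|h_t(y)-h_\infty(y)|\le C\sigma^2(1+t)^{-\theta}.
\end{equation}
Inserting \eqref{e:n} and \eqref{e:h} into \eqref{e:M2} and using \eqref{e:conv}, we
find $M_2(t)=Av\sigma^2t\,[1+O((1+t)^{-\delta'})]$. By \eqref{e:n}, this is
\eqref{e:asy2}.

\paragraph{The Fourier transform.}
Since $\delta'<\Delta\wedge\theta$, \eqref{e:pi} and \eqref{e:D} give
$\sum_y|y|^{2+2\delta'}|h_\infty(y)|\le C\sigma^{2+2\delta'}$. By lattice symmetry,
$\frac12\sum_y(k\cdot y)^2h_\infty(y)=\nu$. We combine these facts with
$|1-\cos\xi-\frac12\xi^2|\le|\xi|^{2+2\delta'}$ and \eqref{e:h} to obtain
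\[
\hat h_s(0)-\hat h_s(k)=\nu+\rho_s,\qquad
|\rho_s|\le C\nu\big[(1+s)^{-\theta}+\nu^{\delta'}\big].
\]
The identity \eqref{e:duh} with $\Psi(x)=e^{ik\cdot x}$ now reads
\[
\hat\tau(k)+\nu\,\big(1\star\hat\tau(k)\big)=A+(n-A)-\rho\star\hat\tau(k).
\]
We solve this by \eqref{e:J}. Since $J_\nu A=Ae_\nu$ and $|\hat\tau_s(k)|\le K$,
\[
|\hat\tau_t(k)-Ae^{-\nu t}|\le|n_t-A|+\nu\int_0^t|n_s-A|\,ds
+2K\int_0^t|\rho_s|\,ds .
\]
By \eqref{e:conv} and \eqref{e:n}, this gives \eqref{e:asy1}. Proposition~\ref{p:asy}
is proved, and with it Theorem~\ref{t:high}.
\qed

\end{document}
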